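\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\frac1{|#1|}\int_{#1}}

\title{Sobolev spaces on tame sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents at which Sobolev spaces of any order interpolate on a semialgebraic set, or more generally a set definable in an o-minimal structure, under the measure density condition. We also characterize all definable open sets with the $W^k_p$ extension property, $1<p<\infty$. The criterion is a Liouville property for piecewise polynomials on the blow-ups of the set. It can change only at the exponents $d/j$ with $1\le d\le n$ and $1\le j\le k$.
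\end{abstract}

\section{Introduction}

Interpolation of Sobolev spaces with respect to $p$ is classical on $\RR^n$ \cite{DS}. On other sets it is usually deduced from an extension operator, such as that of \cite{J}, or from Poincar\'e inequalities \cite{B}. When the set is pinched, neither tool covers all exponents. The model case is the double cone in $\RR^n$. Auscher and Badr \cite[Theorems 3.2 and 5.1]{AB} proved that there the closure $H^1_p$ of the test functions satisfies the expected interpolation identity, and is the restriction of $W^1_p(\RR^n)$, exactly when $p\ne n$. We extend this to derivatives of every order and to singularities which need be neither isolated nor conical.

Throughout, $n\ge2$, $k\ge 1$, and $\Omega\subset\RR^n$ is a nonempty open set, \emph{definable} in an o-minimal expansion of the real field. Semialgebraic sets and bounded subanalytic sets are examples. We call $\Omega$ \emph{regular} if
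\begin{equation}\label{reg}
|\Omega\cap B(x,r)|\ge cr^n\qquad (x\in\overline\Omega,\ 0<r\le1)
\end{equation}
for some $c>0$. Let $T^k_p(\Omega)$ be the space of restrictions of $W^k_p(\RR^n)$, with the quotient norm. For $p<\infty$ let $H^k_p(\Omega)$ be the closure of $C_0^\infty(\RR^n)|_\Omega$ in $W^k_p(\Omega)$, and put $H^k_\infty(\Omega)=T^k_\infty(\Omega)$. For $k=1$ these are the spaces $H^1_p(\overline\Omega)$ of \cite{AB}. The identity under study is
\begin{equation}\label{int}
(H^k_{p_0}(\Omega),H^k_{p_1}(\Omega))_{\theta,p}=H^k_p(\Omega),
\end{equation}
where always $1\le p_0<p<p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$.

The answer is read on the \emph{tangents} of $\Omega$, that is, its blow-ups with moving centers. A tangent is \emph{$p$-rigid} if certain matching and degree conditions, imposed on one polynomial per connected component, force these polynomials to be equal. For each tangent this is a question of finite dimensional linear algebra. We prove the following for $1<p<\infty$.
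\begin{enumerate}
\item If $\Omega$ is regular, \eqref{int} holds for all $p_0,p_1$ if and only if every tangent is $p$-rigid. Rigidity already follows from \eqref{int} for one $p_0$ and $p_1=\infty$. (Sections 3, 4)
\item $H^k_p(\Omega)=T^k_p(\Omega)$ if and only if $\Omega$ is regular and every tangent is $p$-rigid. The set $\Omega$ has the $W^k_p$ extension property if and only if, in addition, its two-sided boundary points form a set of dimension at most $n-kp$. (Section 5)
\item These properties can change only at $p=d/j$, with integers $1\le d\le n$ and $1\le j\le k$. (Section 6)
\item Suppose that $\Omega$ has the cone property and that $\overline\Omega$ is locally quasiconvex, as is the case for every polyhedron. Then the left side of \eqref{int} is always $T^k_p(\Omega)$. It differs from $H^k_p(\Omega)$ exactly when some tangent is a multiple cone along a subspace whose codimension is one of $p,2p,\dots,kp$. (Section 6)
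\end{enumerate}
The interpolation theorem of \cite{AB} is item 4 for the double cone and $k=1$. Section 7 contains examples, among them a bounded domain in $\RR^3$ which has the extension property for every $p\in(1,\infty)$ except $p=2$. We do not treat extension at $p=1,\infty$. Nor do we characterize \eqref{int} on irregular sets, where we show that it may fail for all exponents at once.

Let us place these results. Shvartsman \cite{Sh} described $T^k_p$ on regular sets by a sharp maximal function, and we use his theorem. Haj\l asz, Koskela and Tuominen \cite{HKT} showed that extension domains are the regular domains on which this maximal function is controlled by the Sobolev norm. Our task is to decide from the geometry when such control holds. A geometric answer is known for $k=1$ on bounded simply connected planar domains; see \cite{KRZ} and its references. Without definability, the extension property can be lost at an arbitrary exponent in $(1,2)$, even for $k=1$ \cite{Ro,KYZ}, in contrast with item 3. For $k=1$, the necessity of the bound on two-sided points is contained in \cite{GRT}. Density and traces for first order spaces on subanalytic sets, for $p$ large or small, are studied in \cite{VV,V}.

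Our main estimate borrows two ideas from other subjects. One is to derive an a priori inequality from a Liouville theorem by blowing up, as in \cite{Si}. The other is to sort points and scales by their approximate symmetries, as in the quantitative stratification of \cite{CN}. The volume bounds needed for this come from counting points in fibres, in the manner of \cite{YC}.

\section{Density}

We use the basic theory of definable sets freely \cite{vdD,DM}. A set described by a first order formula in definable data is definable. The members of a definable family have a bounded number of connected components, and these are definable. The dimension of a definable set is its Hausdorff dimension, and $\dim(\overline A\setminus A)<\dim A$ if $A\neq\emptyset$. We also use the monotonicity theorem, definable choice, definable triviality and $C^k$ stratifications. Finally, Hausdorff limits of members of a definable family of compact sets are definable \cite{LS}.

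Write $B_R=B(0,R)$, and let $\cP$ be the space of polynomials of degree less than $k$. We set $\deg0=\dim\emptyset=-\infty$. In this section the dimension $n=1$ is allowed.

\begin{defi}
Let $O\subset\RR^n$ be a definable open set with components $O_i$, and let $1<p<\infty$. A \emph{$p$-spline} on $O$ is a function equal to some $P_i\in\cP$ on each $O_i$, such that for all $i,i'$ and $0\le m<k$,
\begin{equation}\label{spline}
\dim\{x\in\overline{O_i}\cap\overline{O_{i'}}\,;\ \nabla^m(P_i-P_{i'})(x)\ne0\}\le n-(k-m)p .
\end{equation}
\end{defi}

When the right side is negative, \eqref{spline} says that the set is empty. The next two lemmas show that \eqref{spline} is necessary for extension and sufficient for approximation by test functions.

\begin{lemma}\label{match}
Let $O_1,O_2$ be disjoint definable open sets. If $F\in W^k_{p,\mathrm{loc}}(\RR^n)$ equals $P_i\in\cP$ on $O_i$, $i=1,2$, then \eqref{spline} holds for this pair.
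\end{lemma}

\begin{proof}
Suppose the set $A$ in \eqref{spline} has dimension $s>n-(k-m)p$. Then $0\le s<n$. Choose coordinates $(y,z)\in\RR^s\times\RR^{n-s}$ in which the slice $A_y$ is nonempty for an open set of $y$.

For almost every $y$ we have $(\overline{O_i})_y=\overline{(O_i)_y}$. Indeed, an exceptional $y$ lies on the boundary of the projection of $O_i\cap(\RR^s\times B)$ for some rational ball $B$, and these boundaries are null sets. Also, for almost every $y$, the function $\nabla^mF(y,\cdot)$ belongs to $W^{k-m}_{p,\mathrm{loc}}(\RR^{n-s})$, hence is continuous, and equals $\nabla^mP_i(y,\cdot)$ on $(O_i)_y$. For such $y$ the slice $A_y$ is empty, a contradiction.
\end{proof}

\begin{lemma}\label{dens}
If $f$ is a $p$-spline on $O$ and $\chi\in C_0^\infty(\RR^n)$, then $\chi f\in H^k_p(O)$.
\end{lemma}

\begin{proof}
Partition $\RR^n$ into finitely many definable $C^1$ strata, so that each $O_i$ and the closure of each stratum is a union of strata. We prove the lemma when $\supp\chi$ meets no stratum of dimension less than $s$, by downward induction on $s$. For $s=n$, $\chi f$ is the restriction of a test function.

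Let $s<n$. By a partition of unity and the induction hypothesis, we may suppose that $\chi$ is supported in a small ball centered on a stratum $\Sigma\subset\overline{O_1}$ of dimension $s$. The ball meets no other stratum of dimension at most $s$, and it meets only those $\overline{O_i}$ which contain $\Sigma$. Subtracting $P_1$, we may assume $P_1=0$.

Put $\beta=k-(n-s)/p$. For these $i$ and for $m<\beta$, the relatively open subset of $\Sigma$ where $\nabla^mP_i\ne0$ has dimension less than $s$, so it is empty. By Taylor's formula, $|\nabla^lf|\le C\epsilon^{\beta-l}$ for all $l\le k$ at the points of $O\cap\supp\chi$ within distance $\epsilon<1$ of $\Sigma$. These points have measure $O(\epsilon^{n-s})$. Let $\zeta_\epsilon$ be a smooth cut-off equal to $1$ near $\Sigma$, supported within distance $\epsilon$ of it, with $|\nabla^l\zeta_\epsilon|\le C\epsilon^{-l}$. Then
\[
\|\chi\zeta_\epsilon f\|_{W^k_p(O)}^p\le C\epsilon^{(\beta-k)p+n-s}=C,
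\]
so $\chi\zeta_\epsilon f\to0$ weakly. By induction $\chi(1-\zeta_\epsilon)f\in H^k_p(O)$, and this space is weakly closed.
\end{proof}

\section{Real interpolation}

For open sets $O,O'\subset\RR^n$ put $O_{x,r}=(O-x)/r$ and
\[
\rho_O=\min(1,\dist(\cdot,\RR^n\setminus O)),\qquad
\delta(O,O')=\sup_y\frac{|\rho_O(y)-\rho_{O'}(y)|}{1+|y|}.
\]
By the Arzel\`a--Ascoli theorem, the open sets form a compact metric space under $\delta$. Translations and dilations act continuously on it. If $O_\nu\to U$, each compact subset of $U$ lies in $O_\nu$ for large $\nu$.

\begin{defi}
A \emph{tangent} of $\Omega$ is a nonempty limit $U$ of sets $\Omega_{x_\nu,r_\nu}$ with $x_\nu\in\RR^n$ and $r_\nu\to0$. We denote by $d(U)$ the codimension of the largest linear subspace $V$ with $U+V=U$.
\end{defi}

Translates, dilates and nonempty limits of tangents are tangents. For fixed $x$, the monotonicity theorem shows that $\Omega_{x,r}$ converges as $r\to0$. The limit is invariant under dilations, and we call it the \emph{tangent cone} at $x$. There are usually other tangents: at an inward planar cusp one finds the complement of a strip.

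\begin{lemma}\label{jac}
Let $1\le d\le n$. For all $\rho=\rho_{\Omega_{x,r}}$, $w_1,\dots,w_d\in\RR^n$ and $R>0$,
\[
\int_{B_R}|\nabla\rho(y+w_1)\wedge\dots\wedge\nabla\rho(y+w_d)|\,dy\le CR^{n-d},
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Restrict the Lipschitz map $y\mapsto(\rho(y+w_i))_i\in[0,1]^d$ to the intersection of $B_R$ with a translate of a coordinate $d$-plane. By the area formula almost all its fibres are finite. The fibres belong to a single definable family, so the finite ones have bounded cardinality. By the area formula again, the integral of the absolute value of the Jacobian is at most $C$. Now integrate over the translates and sum over the coordinate planes.
\end{proof}

Since $|\nabla\rho|=1$ almost everywhere on $\{0<\rho<1\}$, the case $d=1$ gives
\begin{equation}\label{tube}
|\{y\in B(x,R)\,;\ 0<\dist(y,\RR^n\setminus\Omega)<r\}|\le CrR^{n-1}\qquad(x\in\RR^n,\ r,R>0).
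\end{equation}

\begin{lemma}\label{tang}
Let $U=\lim\Omega_\nu$ be a tangent, where $\Omega_\nu=\Omega_{x_\nu,r_\nu}$.
\begin{enumerate}
\item $U$ is definable, and $\one_{\Omega_\nu}\to\one_U$ in $L^1_{\mathrm{loc}}$.
\item If $\Omega$ is regular, then $U$ satisfies \eqref{reg} for all $r>0$, and every limit of points $y_\nu\in\overline{\Omega_\nu}$ lies in $\overline U$.
\item If $d(U)=n$, then $U$ is a translate of a tangent cone of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the sphere $\RR^n\cup\{\infty\}$, the complement of $U$ is the Hausdorff limit of the complements of the $\Omega_\nu$, so it is definable. On $B_R\setminus U$ we have $\rho_{\Omega_\nu}\to0$ uniformly, so $|B_R\cap\Omega_\nu\setminus U|\to0$ by \eqref{tube}. This proves item 1. Item 2 follows by passing to the limit in \eqref{reg}.

For item 3, the definable function $\inf_x\delta(\Omega_{x,r},U)$ has a limit as $r\to0$, necessarily $0$. Hence there is a definable curve $x(r)$, of class $C^1$ for small $r>0$, with $\Omega_{x(r),r}\to U$. If $x'(r)$ has a finite limit $a$, then $x(r)=x_0+ra+o(r)$ for some $x_0$, and $U+a$ is the tangent cone at $x_0$. Otherwise $|x'|\to\infty$ and $x'/|x'|$ tends to a unit vector $e$. Given $s>0$, choose $r'<r$ so that the arc between $x(r')$ and $x(r)$ has length $sr$. Then $r'/r\to1$ and $(x(r)-x(r'))/r\to se$. Thus $U=U+se$ for all $s>0$, and $d(U)<n$.
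\end{proof}

Call a definable open set \emph{wide} if it contains a translate of a nonempty open cone. If $O$ is not wide, then $|O\cap B_R|=o(R^n)$. Indeed, each ray from $0$ is eventually in $O$ or eventually outside $O$. If the first case occurs for a set of directions of positive measure, the definable time after which the ray stays in $O$ is bounded on some spherical cap, so $O$ is wide. In particular, every tangent of a regular set has a wide component.

\begin{defi}
A tangent $U$ with components $U_i$ is \emph{$p$-rigid} if every $p$-spline $(P_i)$ on $U$ satisfying
\begin{equation}\label{deg}
\deg(P_i-P_{i'})\le k-d(U)/p\quad\text{whenever $U_i$ and $U_{i'}$ are wide}
\end{equation}
has all its $P_i$ equal.
\end{defi}

Here is the basic example. A \emph{multiple cone of codimension $d$} is a set congruent to $\RR^{n-d}\times\Gamma$, where $\Gamma\subset\RR^d$ is an open cone and $\overline\Gamma\setminus\{0\}$ is disconnected. Such a tangent is not $p$-rigid if $d=jp$ for some $j\in\{1,\dots,k\}$. To see this, take the polynomial $z_1^{k-j}$, $z\in\RR^d$, on one component of $\overline\Gamma\setminus\{0\}$, and $0$ on the others.

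\begin{theorem}\label{main}
Let $\Omega$ be regular and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] The identity \eqref{int} holds for all $1\le p_0<p<p_1\le\infty$.
\item[(b)] It holds for one such pair with $H^k_{p_1}(\Omega)=T^k_{p_1}(\Omega)$, for instance with $p_1=\infty$.
\item[(c)] $H^k_p(\Omega)=T^k_p(\Omega)$.
\item[(d)] Every tangent of $\Omega$ is $p$-rigid.
\end{itemize}
\end{theorem}

By the closed graph theorem, these equalities entail equivalence of norms. The central estimate is the following one, to which Section 4 is devoted.

\begin{theorem}\label{apriori}
If $\Omega$ is regular and all its tangents are $p$-rigid, then
$\|f\|_{T^k_p(\Omega)}\le C\|f\|_{W^k_p(\Omega)}$ for all $f\in T^k_p(\Omega)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T^k_p$ is dense in $H^k_p$, Theorem \ref{apriori} gives (d)$\Rightarrow$(c). Next, one always has
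\[
T^k_p\subset(H^k_{p_0},H^k_{p_1})_{\theta,p}\subset H^k_p .
\]
The first inclusion follows by restriction from the interpolation theorem on $\RR^n$ \cite{DS}. For the second, the middle space embeds in $W^k_p(\Omega)$ and contains $H^k_{p_0}\cap H^k_{p_1}$ as a dense subspace \cite{BL}. If $f$ is in this subspace and $\chi\in C_0^\infty(\RR^n)$, then $\chi f\in H^k_p$ by H\"older's inequality, and letting $\chi$ tend to $1$ gives $f\in H^k_p$. Thus (c)$\Rightarrow$(a), and clearly (a)$\Rightarrow$(b).

Assume now (b), and suppose that a tangent $U$ is not $p$-rigid. After a rotation, $U=V\times U'$ with $V=\RR^{n-d}$, $U'\subset\RR^d$ and $d=d(U)\ge1$. Take a nonzero $p$-spline satisfying \eqref{deg} and vanishing on a wide component $V\times U_1'$. Restrict it to a slice $\{v_0\}\times U'$ on which it is not identically zero. We obtain a function $f=(P_i)$ on $U'$. It is a $p$-spline in $\RR^d$: a derivative which is nonzero at $(v_0,z)$ is nonzero at $(v,z)$ for $v$ near $v_0$, so slicing lowers the dimension in \eqref{spline} by at least $n-d$. Let $m\le k-d/p$ be the largest degree of $f$ on a wide component.

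If $d<n$, put $O_r=rU'$. If $d=n$, we may assume by Lemma \ref{tang} that $U$ is the tangent cone at $0$, and we put $O_r=\Omega$. In both cases $O_r/r\to U'$ as $r\to0$.

\paragraph{Step 1: decompositions on $O_r$.}
We claim that for $u\in C_0^\infty(\RR^d)$ and $t>0$ there is $g$ with
\begin{equation}\label{K}
\|u-g\|_{W^k_{p_0}(O_r)}+t\|g\|_{W^k_{p_1}(\RR^d)}\le Ct^\theta\|u\|_{W^k_p(O_r)},
\end{equation}
where $C$ is independent of $r$. On $\Omega$ this follows from (b), which settles the case $d=n$.

Let $d<n$ and $w\in C_0^\infty(\RR^n)$. Apply the inequality on $\Omega$ to $w((\cdot-x_\nu)/r_\nu)$, with $tr_\nu^{n/p_0-n/p_1}$ in place of $t$. After rescaling we get $g_\nu$ with
\[
\|\nabla^k(w-g_\nu)\|_{L^{p_0}(\Omega_\nu)}+t\|\nabla^kg_\nu\|_{L^{p_1}(\RR^n)}\le Ct^\theta\big(\|\nabla^kw\|_{L^p(\Omega_\nu)}+O(r_\nu)\big).
\]
Modulo $\cP$, a subsequence of $g_\nu$ converges weakly in $W^k_{p_1,\mathrm{loc}}$ (weak$^*$ if $p_1=\infty$). Its limit $\tilde g$ satisfies
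\[
\|\nabla^k(w-\tilde g)\|_{L^{p_0}(U)}+t\|\nabla^k\tilde g\|_{L^{p_1}(\RR^n)}\le Ct^\theta\|\nabla^kw\|_{L^p(U)} .
\]
The lower order terms are recovered by oscillating along $V$. Fix $\psi=\partial_{v_1}^k\psi_0$ with $\psi_0\in C_0^\infty(V)$ and $\int\psi^2=1$. Take $w(v,z)=\psi(v)u(z)$ and $g(z)=\int\tilde g(v,z)\psi(v)\,dv$. For $l\le k$,
\[
\nabla^lg=\pm\int\partial_{v_1}^{k-l}\nabla_z^l\tilde g\ \partial_{v_1}^l\psi_0\,dv,
\]
and the same formula relates $u-g$ to $w-\tilde g$. This proves \eqref{K} on $U'$. Since $rU$ is also a tangent, \eqref{K} holds on $rU'$ with the same constant.

\paragraph{Step 2: the wide components dominate.}
Fix $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and put $f_R=f(R\,\cdot)$. By Lemma \ref{dens}, $\chi f_R\in H^k_p(U'/R)$. We claim that $m\ge0$ and that, for large $R$,
\begin{equation}\label{growth}
\|\chi f_R\|_{W^k_p(U'/R)}\le CR^m .
\end{equation}
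If $d=n$, all components are cones, hence wide, and this is clear. Let $d<n$.

We first deduce from \eqref{K} that there is $s>p$ such that
\begin{equation}\label{weak}
|\{z\in O_r\,;\ |\nabla^lu(z)|>\lambda\}|\le C\lambda^{-s}\qquad(l<k,\ \lambda\ge C)
\end{equation}
for test functions with $\|u\|_{W^k_p(O_r)}\le1$, uniformly in $r$. If $p_1<\infty$, the Sobolev embedding gives $\|\nabla^lg\|_q\le Ct^{\theta-1}$ for some $q>p_1$. Then $\nabla^lu$ is bounded in $(L^{p_0},L^q)_{\theta,\infty}=L^{s,\infty}$, with $s>p$. If $p_1=\infty$, let $t\le1$. Then $\nabla^lg$ is $Ct^{\theta-1}$-Lipschitz, and $\int_{O_r\cap B(z,1)}|\nabla^lg|\le C$. By regularity, $|\nabla^lg|\le C(ht^{\theta-1}+h^{-d})$ on $O_r$ for all $h\le1$. Hence $|\nabla^lg|\le Ct^{-\kappa(1-\theta)}=:\lambda/2$ on $O_r$, with $\kappa=d/(d+1)$. Chebyshev's inequality for $\nabla^l(u-g)$ gives \eqref{weak} with
\[
s=p_0+\frac{\theta p_0}{\kappa(1-\theta)}>\frac{p_0}{1-\theta}=p .
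\]

It follows that $\|u\|_{W^{k-1}_p(E)}\le\omega(|E|)\|u\|_{W^k_p(O_r)}$ for open $E\subset O_r$ and $u\in H^k_p(O_r)$, where $\omega$ is independent of $r$ and $\omega(0^+)=0$. Apply this with $r=1/R$ and $u=\chi f_R$, taking for $E$ the part of $B_1$ covered by the components of $U'/R$ which are not wide. Then $|E|\to0$ as $R\to\infty$. Put $\Phi(R)=\|f_R\|_{W^{k-1}_p(B_1\cap U'/R)}$. Since $\nabla^kf=0$, the left side of \eqref{growth} is at most $C\Phi(2R)$. So for large $R$,
\[
\Phi(R)\le2^{-k-1}\Phi(2R)+CR^m,
\]
the last term being absent if $m=-\infty$. As $\Phi(R)=O(R^k)$, iteration gives $\Phi(R)\le CR^m$. This proves \eqref{growth}. It also excludes $m=-\infty$, because $f\ne0$.

\paragraph{Step 3: a functional which detects $f$.}
Let $U_2'$ be wide with $\deg P_2=m$, and choose $|\alpha|=m$ with $\partial^\alpha P_2\ne0$. Put $j=k-m$, so that $jp\ge d$. For $i=1,2$ take an open circular cone in $U_i'$ and a closed cube $Q_i$ inside it. When $d=n$, we take the cone with vertex $0$ and with closure in $U_i'\cup\{0\}$. For small $r$, the cube $rQ_i$ then lies in a truncated cone of fixed shape and size contained in $O_r$.

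Let $\Pi_iu\in\cP$ be the average over $y\in Q_i$ of the Taylor polynomial of order $k-1$ of $u$ at $y$. Define
\[
\Lambda u=\partial^\alpha(\Pi_2u-\Pi_1u)(0),\qquad \Lambda_ru=r^{-m}\Lambda(u(r\,\cdot)).
\]
Then $\Lambda f\ne0$. Since $\Lambda$ annihilates $\cP$, Poincar\'e's inequality on a ball gives
\[
|\Lambda_rg|\le Cr^{j-d/p_1}\|g\|_{W^k_{p_1}(\RR^d)}.
\]
On the other hand, $\Lambda$ involves only derivatives of order at least $m$. If $a>0$ and $a\ge d/p_0-j$, then
\[
|\Lambda_ru|\le C\sum_{i=1,2}\ \sum_{l=m}^{k-1}r^{l-m}\av{rQ_i}|\nabla^lu|\le Cr^{-a}\|u\|_{W^k_{p_0}(O_r)} .
\]
Here we used the embedding $W^{k-l}_{p_0}\subset L^q$ on the truncated cones, with $d/q=\min(a+l-m,d/p_0)$. Inserting these two bounds in \eqref{K}, with $t=r^{a+j-d/p_1}$, we obtain for small $r$ and $u\in H^k_p(O_r)$
\begin{equation}\label{Lam}
|\Lambda_ru|\le Cr^\gamma\|u\|_{W^k_p(O_r)},\qquad\gamma=\theta(j-d/p_1)-(1-\theta)a .
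\end{equation}
If $d/p_0>j$, take $a=d/p_0-j$, which gives $\gamma=j-d/p$. Otherwise $jp>d$, and a small $a$ gives $\gamma>0$. So $\gamma>0$ if $jp>d$, and $\gamma=0$ if $jp=d$.

\paragraph{Step 4: conclusion.}
Suppose $jp>d$. Then $d<n$, since otherwise $0\in\overline{U_1'}\cap\overline{U_2'}$ and \eqref{spline} would give $jp\le n$. By \eqref{growth}, $u=r^m\chi f_{1/r}$ is bounded in $H^k_p(O_r)$. But $\Lambda_ru=\Lambda f\ne0$ for small $r$, contradicting \eqref{Lam}.

Suppose $jp=d$. Apply \eqref{Lam} to $r^mw(\cdot/r)$, where $w$ is a test function, and let $r\to0$. We get $|\Lambda w|\le C\|\nabla^kw\|_{L^p(U')}$, and this extends to $w\in H^k_p(U')$. For large $\nu$, the functions $w_\nu=\chi(2^{-\nu}\cdot)f$ satisfy $\Lambda w_\nu=\Lambda f$. The $\nabla^kw_\nu$ are carried by disjoint annuli, and they are bounded in $L^p(U')$ by \eqref{growth}. Averaging $M$ of them gives $|\Lambda f|\le CM^{1/p-1}$ for every $M$, again a contradiction.
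\end{proof}

\section{Proof of Theorem \ref{apriori}}

For $f\in L^p(\Omega)$, $x\in\Omega$ and $r>0$, set
\[
a(x,r)=r^{-k-n}\inf_{P\in\cP}\int_{\Omega\cap B(x,r)}|f-P|,\qquad f^\sharp(x)=\sup_{r\in2^{\mathbb Z}}a(x,r).
\]
We quote from \cite[Section 1]{Sh}. Replacing cubes by balls of dyadic radii changes only the constants.

\begin{theorem}[Shvartsman]\label{shv}
If $\Omega$ is regular and $1<p\le\infty$, then $\|f\|_{T^k_p(\Omega)}\sim\|f\|_{L^p(\Omega)}+\|f^\sharp\|_{L^p(\Omega)}$. There is a linear extension operator, independent of $p$, which is bounded from $T^k_p(\Omega)$ to $W^k_p(\RR^n)$.
\end{theorem}

For $0\le d\le n$, let $\cS_d$ be the closed family of open sets which are invariant under the translations of some subspace of codimension $d$. Thus $\cS_0=\{\emptyset,\RR^n\}$, while $\cS_n$ contains every open set. At each scale, the points where $\Omega$ is far from $\cS_{d-1}$ behave like a set of codimension $d$.

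\begin{lemma}\label{count}
Let $1\le d\le n$ and $\epsilon>0$. For all $r>0$, $R\ge1$ and every cube $Q$ of side $Rr$,
\[
|\{x\in Q\,;\ \delta(\Omega_{x,r},\cS_{d-1})\ge\epsilon\}|\le C_\epsilon R^{-d}|Q| .
\]
\end{lemma}

\begin{proof}
For an open set $O$ put
\[
J_L(O)=\int_{(B_L)^d}|\nabla\rho_O(w_1)\wedge\dots\wedge\nabla\rho_O(w_d)|\,dw_1\cdots dw_d .
\]
There is $L$ such that $\delta(O,\cS_{d-1})\ge\epsilon$ implies $J_L(O)\ge1/L$. If not, counterexamples with $L\to\infty$ converge along a subsequence to some $O\notin\cS_{d-1}$, and
\[
\Big(\int\varphi_1\nabla\rho_O\Big)\wedge\dots\wedge\Big(\int\varphi_d\nabla\rho_O\Big)=0
\]
for all test functions $\varphi_i$. The vectors $\int\varphi\nabla\rho_O$ then span a space of dimension at most $d-1$. The function $\rho_O$ is constant along its orthogonal complement, so $O\in\cS_{d-1}$, which is absurd.

By Fubini's theorem and Lemma \ref{jac}, $\int_QJ_L(\Omega_{x,r})\,dx\le C_Lr^nR^{n-d}$. Chebyshev's inequality finishes the proof.
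\end{proof}

Choose $q\in(1,p)$ so close to $p$ that every $q$-spline is a $p$-spline; this is possible because dimensions are integers. Choose $\sigma>0$ so that none of the intervals $(k-d/p,\,k-d/p+\sigma]$, $0\le d\le n$, contains an integer. For $F\in W^k_p(\RR^n)$ put $f=F|_\Omega$, $g=|\nabla^kF|$ and
\[
b_d(x,r)=\sup_{R=1,2,4,\dots}R^{d/p-\sigma}\Big(\av{B(x,Rr)}g^q\Big)^{1/q}.
\]
Rigidity is used only in the next lemma.

\begin{lemma}\label{comp}
Let $0\le d\le n$ and $\eta>0$. There is $\epsilon\in(0,1)$ such that, if $x\in\Omega$, $r<\epsilon$ and $\delta(\Omega_{x,r},\cS_d)<\epsilon$, then for every $F\in W^k_p(\RR^n)$
\[
a(x,r)\le\eta\,b_d(x,r)+\frac1{\epsilon r^n}\int_{\Omega\cap B(x,r/\epsilon)}g .
\]
\end{lemma}

\begin{proof}
Suppose this fails for every $\epsilon=1/\nu$. After rescaling and passing to a subsequence, we have sets $\Omega_\nu$ converging to a tangent $U$ with $d(U)\le d$, and functions $F_\nu$ with
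\[
\inf_{P\in\cP}\int_{\Omega_\nu\cap B_1}|F_\nu-P|=1,\qquad
\int_{\Omega_\nu\cap B_\nu}|\nabla^kF_\nu|\le\frac1\nu,\qquad
\Big(\av{B_R}|\nabla^kF_\nu|^q\Big)^{1/q}\le\frac{R^{\sigma-d/p}}\eta
\]
for $R=1,2,4,\dots$. Subtracting elements of $\cP$ and extracting again, we may assume that $F_\nu\to F$ weakly in $W^k_{q,\mathrm{loc}}(\RR^n)$ and strongly in $L^q_{\mathrm{loc}}$. Then $\nabla^kF=0$ on $U$. By Lemma \ref{match}, $F|_U$ is a $q$-spline $(P_i)$, hence a $p$-spline.

The third bound passes to $F$. By Poincar\'e's inequality there are $\Pi_R\in\cP$ with
\[
\av{B_R}|F-\Pi_R|\le CR^{k-d/p+\sigma}.
\]
If $U_i$ is wide, then $U_i\cap B_R$ contains a ball of radius $cR$ for large $R$. Since all norms on $\cP$ are equivalent, $\sup_{B_R}|P_i-\Pi_R|\le CR^{k-d/p+\sigma}$. For two wide components it follows that $\deg(P_i-P_{i'})\le k-d/p+\sigma$, which implies \eqref{deg} by the choice of $\sigma$. By rigidity, $F$ equals a single $P\in\cP$ on $U$. Lemma \ref{tang} now gives $\int_{\Omega_\nu\cap B_1}|F_\nu-P|\to0$, a contradiction.
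\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $\eta>0$. We choose numbers $\eta_0,\dots,\eta_n$ successively, and denote by $\epsilon_d$ the number which Lemma \ref{comp} associates with $d$ and $\eta_d$. All radii below are dyadic, and $\cM$ is the Hardy--Littlewood maximal operator. Put $E_0(r)=\Omega$ and
\[
E_d(r)=\{x\in\Omega\,;\ \delta(\Omega_{x,r},\cS_{d-1})\ge\epsilon_{d-1}\}\quad(d\ge1),\qquad
b_d^*(x)=\sup_r\one_{E_d(r)}(x)\,b_d(x,r).
\]
We claim that
\begin{equation}\label{bd}
\|b_d^*\|_p\le K_d\|g\|_{L^p(\RR^n)},
\end{equation}
where $K_0$ does not depend on our choices and, for $d\ge1$, $K_d$ depends on them only through $\epsilon_{d-1}$. For $d=0$ this follows from $b_0^*\le\cM(g^q)^{1/q}$.

Let $d\ge1$. A point of $E_d(r)$ is within distance $r/\epsilon_{d-1}$ of $\partial\Omega$, because $\RR^n\in\cS_{d-1}$. Let $\mathcal Q$ be the family of dyadic cubes $Q$, of any side $\ell$, with $\dist(Q,\partial\Omega)\le\ell/\epsilon_{d-1}$. Apply \eqref{tube} to the definable set $\RR^n\setminus\partial\Omega$. It provides, for each $Q\in\mathcal Q$, a ball $B_Q$ of radius $c\ell$ within distance $C\ell$ of $Q$, on which $c\ell\le\dist(\cdot,\partial\Omega)\le\ell$. These balls have bounded overlap. For $x\in Q$,
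\[
\av{B(x,\ell)}g^q\le C\inf_{B_Q}\cM(g^q).
\]
Replace the suprema in $(b_d^*)^p$ by sums over $r$ and $R$, and split $E_d(r)$ among the dyadic cubes of side $Rr$. Only cubes of $\mathcal Q$ occur, and Lemma \ref{count} yields
\[
\|b_d^*\|_p^p\le C\sum_{R=1,2,4,\dots}R^{d-\sigma p}\sum_{Q\in\mathcal Q}R^{-d}|Q|\inf_{B_Q}\cM(g^q)^{p/q}
\le C\int\cM(g^q)^{p/q}\le C\|g\|_p^p .
\]
This proves \eqref{bd}, and allows us to take $\eta_d=\eta/K_d$ at each stage.

Let $x\in\Omega$. If $r<\min_d\epsilon_d$, let $d$ be the least integer with $\delta(\Omega_{x,r},\cS_d)<\epsilon_d$. Then $x\in E_d(r)$ and Lemma \ref{comp} applies. For the other radii, $a(x,r)\le C\cM(f\one_\Omega)(x)$. Therefore
\[
f^\sharp\le\sum_{d=0}^n\eta_db_d^*+C_\eta\cM\big((|f|+g)\one_\Omega\big).
\]
By Theorem \ref{shv} and \eqref{bd},
\[
\|f\|_{T^k_p(\Omega)}\le C\eta\|F\|_{W^k_p(\RR^n)}+C_\eta\|f\|_{W^k_p(\Omega)},
\]
with $C$ independent of $\eta$. Take the infimum over the extensions $F$ of $f$, and choose $C\eta=1/2$.
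\end{proof}

\section{Restriction and extension}

A point $x\in\partial\Omega$ is \emph{two-sided} if, for some $r>0$, it lies in the closure of two different components of $\Omega\cap B(x,r)$. The same then holds in every smaller definable open neighborhood of $x$. By definable triviality, the set $N$ of two-sided points is definable.

\begin{theorem}\label{ext}
Let $\Omega$ be any nonempty definable open set and $1<p<\infty$.
\begin{itemize}
\item Restriction maps $W^k_p(\RR^n)$ onto $H^k_p(\Omega)$ if and only if $\Omega$ is regular and all its tangents are $p$-rigid.
\item It maps $W^k_p(\RR^n)$ onto $W^k_p(\Omega)$ if and only if, in addition, $\dim N\le n-kp$.
\end{itemize}
\end{theorem}

In either case, Theorem \ref{shv} supplies a bounded linear extension operator which does not depend on $p$.

\subsection{Restriction}

By Theorem \ref{main}, the first item follows once we show that $H^k_p(\Omega)=T^k_p(\Omega)$ forces regularity. Under this equality, scaling shows that for $r\le1$ every $u\in H^k_p(\Omega_{x,r})$ has an extension $F$ with
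\begin{equation}\label{scaled}
\|\nabla^kF\|_{L^p(\RR^n)}\le C\|u\|_{W^k_p(\Omega_{x,r})}.
\end{equation}

We adapt the halving argument of \cite{HKT}. Let $x\in\overline\Omega$, and choose $1=s_0>s_1>\cdots$ so that $v_i=|\Omega_{x,r}\cap B_{s_i}|$ equals $2^{-i}v_0$. Then $s_i\to0$. Put $h_i=s_{i+1}-s_{i+2}$. Apply \eqref{scaled} to $y_1^{k-1}\varphi(y)$, where $\varphi$ is a standard cut-off equal to $1$ on $B_{s_{i+2}}$ and supported in $B_{s_{i+1}}$. The function $\partial_1^{k-1}F$ takes each of the values $(k-1)!$ and $0$ on a subset of $B_1$ of measure at least $v_i/4$. The Sobolev--Poincar\'e inequality on $B_1$ gives $v_i^{1/q}\le Ch_i^{-k}v_i^{1/p}$ for some $q>p$. Hence $s_1=\sum h_i\le Cv_0^{(1/p-1/q)/k}$.

Thus there is $c>0$ with the following property: if $|\Omega\cap B(x,r)|<cr^n$, then $B(x,r/10)$ carries at least half of this measure. Let $r\le1$ be less than the diameter of every component of $\Omega$, and suppose that $|\Omega\cap B(x,2r)|<cr^n$. Take $y,y'\in\overline\Omega$ at distances $r/2$ and $r/4$ from $x$. The balls of radius $r/10$ about $x,y,y'$ are disjoint and lie in $B(x,r)\cap B(y,r)$. They meet $\Omega$ in sets of positive measures $\mu_x,\mu_y,\mu_{y'}$. The property above, used at $x$ and at $y$, gives $\mu_x\ge\mu_y+\mu_{y'}$ and $\mu_y\ge\mu_x+\mu_{y'}$. This is impossible, so $\Omega$ is regular.

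\subsection{Extension}

Suppose $W^k_p(\Omega)=T^k_p(\Omega)$, so that the first item applies. The set $N$ is covered by countably many sets $B\cap\overline O\cap\overline{O'}$, where $B$ is a rational ball and $O,O'$ are different components of $\Omega\cap2B$. If $\chi\in C_0^\infty(2B)$ equals $1$ on $B$, then $\chi\one_O\in W^k_p(\Omega)$ has an extension. Lemma \ref{match} with $m=0$ gives $\dim N\le n-kp$.

Conversely, assume that $H^k_p(\Omega)=T^k_p(\Omega)$ and $\dim N\le n-kp$. We must show that $W^k_p(\Omega)=H^k_p(\Omega)$. Call a point of $\RR^n$ \emph{good} if it has a neighborhood such that every $f\in W^k_p(\Omega)$ supported there belongs to $H^k_p(\Omega)$. By a partition of unity, the same holds for $f$ supported in any compact set of good points, so it suffices to prove that all points are good. Points outside $\partial\Omega$ are good.

Suppose that all points outside a closed definable set $Z\subset\partial\Omega$ of dimension $n-d$ are good. We show that so are the points of $Z$ outside a definable subset of smaller dimension. Induction on $\dim Z$ then concludes the proof.

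\paragraph{Step 1: generic points of $Z$.}
The continuous maps $x\mapsto\Omega_{x,r}$ converge pointwise on $Z$ as $r\to0$. By Baire's theorem, the joint limit
\begin{equation}\label{joint}
U=\lim_{x\in Z,\ (x,r)\to(x_0,0)}\Omega_{x,r}
\end{equation}
exists for a dense set of $x_0\in Z$. This set is definable, so its complement in $Z$ has dimension less than $n-d$. We may therefore consider only points $x_0$ where \eqref{joint} holds, near which $Z$ is a $C^k$ submanifold of dimension $n-d$, and which are not in $N$ if $kp>d$.

After a definable $C^k$ change of variables, which together with its inverse has bounded derivatives, $x_0=0$ and $Z$ coincides near $0$ with $V=\RR^{n-d}\times\{0\}$. All the assumptions are preserved. Write points as $(v,z)$. By \eqref{joint}, $U=V\times\Gamma$ for an open cone $\Gamma\subset\RR^d\setminus\{0\}$, nonempty by regularity. In each component $\Gamma_i$ choose an open convex circular cone $\gamma_i$ with $\overline{\gamma_i}\setminus\{0\}\subset\Gamma_i$, and put $W_i=V\times\gamma_i$. By \eqref{joint}, $\Omega$ contains the part of $W_i$ near $0$.

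If $kp\ge d$, then $\overline\Gamma\setminus\{0\}$ is connected. For $kp=d$ this holds because $U$ is $p$-rigid. For $kp>d$, note that \eqref{joint} and Lemma \ref{tang} give $\dist(z/|z|,\overline\Gamma)\to0$ as $(v,z)\to0$ in $\Omega$. A separation of $\overline\Gamma\setminus\{0\}$ would thus make $0$ two-sided.

\paragraph{Step 2: a Poincar\'e type inequality.}
Let $m\in\{0,\dots,k\}$ be the least integer with $(k-m)p<d$. Put
\[
A=\{|v|_\infty<1,\ 1<|z|<2\},\qquad A^*=\{|v|_\infty<2,\ 1/2<|z|<4\},\qquad \eta=4^{-n-1}2^{-kp}.
\]
We claim that for $x\in V$ and $r$ small, $O=\Omega_{x,r}$, and $u\in W^k_p(O)$ vanishing on $A\cap W_1$,
\begin{equation}\label{local}
\sum_{l<k}\int_{O\cap A}|\nabla^lu|^p\le\eta\sum_{l<k}\int_{O\cap A^*}|\nabla^lu|^p+C\int_{O\cap A^*}|\nabla^ku|^p+C\sum_i\int_{A\cap W_i}|\nabla^mu|^p .
\end{equation}
Otherwise there are $O_\nu\to U$ and functions $u_\nu$, bounded in $W^k_p(O_\nu\cap A^*)$, for which the left side is $1$ and the integrals in the last two terms tend to $0$. Let $\varphi\in C_0^\infty(A^*)$ equal $1$ on $A$. In the original variables $\varphi u_\nu$ is supported away from $Z$, so \eqref{scaled} applies to it. The extensions $F_\nu$ vanish on $A\cap W_1$, hence are bounded in $W^k_{p,\mathrm{loc}}(\RR^n)$. A subsequence converges to some $F\in W^k_{p,\mathrm{loc}}$, strongly in $W^{k-1}_{p,\mathrm{loc}}$. On the connected set $A\cap(V\times\Gamma_i)$, $F$ is a polynomial $P_i$ of degree less than $m$, and $P_1=0$.

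All the $P_i$ vanish. This is clear if $m=0$. If $m\ge1$, then $(k-m+1)p\ge d$, and $\overline\Gamma\setminus\{0\}$ is connected. When $\overline{\Gamma_i}$ and $\overline{\Gamma_{i'}}$ share a ray, the corresponding parts of $A$ touch along a set of dimension at least $n-d+1$. By Lemma \ref{match}, the derivatives of $P_i-P_{i'}$ of order less than $m$ vanish on it outside a set of dimension at most $n-d$. So $P_i=P_{i'}$, and connectedness gives the assertion. By Lemma \ref{tang}, the left side of \eqref{local} tends to $0$, a contradiction.

\paragraph{Step 3: Hardy's inequality and summation.}
Let $f\in W^k_p(\Omega)$ be supported close to $0$. Extend $f$ from the convex set $W_1\cap B_{r_0}$, with $r_0$ small and fixed, multiply the extension by a cut-off, and subtract it from $f$. We may thus assume that $f=0$ on $W_1\cap\Omega$. Since $(k-m)p<d$, the one-dimensional Hardy inequality along the rays of $\gamma_i$, used $k-m$ times, gives
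\[
\int_{W_i\cap\Omega}|z|^{-(k-m)p}|\nabla^mf|^p\le C\int_{W_i\cap\Omega}|\nabla^kf|^p<\infty .
\]
For $\nu\in\mathbb Z$ put
\[
e_\nu=\sum_{l<k}2^{\nu(k-l)p}\int_{\Omega\cap\{2^{-\nu}<|z|<2^{1-\nu}\}}|\nabla^lf|^p .
\]
Apply \eqref{local} to $f(x+r\,\cdot)$, for $r=2^{-\nu}$ and all $x\in r\mathbb Z^{n-d}$ such that $x+rA$ meets $\supp f$. Summing over $x$ gives
\[
e_\nu\le4^n\eta\,(e_{\nu-1}+e_\nu+e_{\nu+1})+C_f\le\tfrac34\,2^{-kp}\max(e_{\nu-1},e_\nu,e_{\nu+1})+C_f .
\]
Since $e_\nu=O(2^{\nu kp})$, iteration shows that $(e_\nu)$ is bounded. Let $\chi\in C_0^\infty(\{|z|<2\})$ equal $1$ for $|z|\le1$. The functions $(1-\chi(2^\nu z))f$ are then bounded in $W^k_p(\Omega)$ and converge weakly to $f$. They are supported away from $Z$, so $f\in H^k_p(\Omega)$. Hence $x_0$ is good, and Theorem \ref{ext} is proved. \qed

\section{Critical exponents}

Let $G_k(\Omega)$ be the set of $p\in(1,\infty)$ for which $H^k_p(\Omega)=T^k_p(\Omega)$.

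\begin{corollary}
The set $G_k(\Omega)$ is open. Its boundary points in $(1,\infty)$ are of the form $d/j$ with integers $1\le d\le n$ and $1\le j\le k$. The $W^k_p$ extension property can likewise change only at these exponents.
\end{corollary}

\begin{proof}
Conditions \eqref{spline} and \eqref{deg}, and the inequality $\dim N\le n-kp$, involve $p$ only through comparisons of $p,2p,\dots,kp$ with $1,\dots,n$. Moreover, there is a neighborhood of $p$, depending only on $n,k,p$, such that \eqref{spline} and \eqref{deg} for an exponent in it imply \eqref{spline} and \eqref{deg} for $p$. So $p$-rigidity persists in this neighborhood. Apply Theorem \ref{ext}.
\end{proof}

Recall that $\Omega$ has the \emph{cone property} if each of its points is the vertex of a truncated open cone of fixed shape and size contained in $\Omega$. This implies regularity. We call $\overline\Omega$ \emph{locally quasiconvex} if there are $C,r_0>0$ such that any two of its points with $|x-y|\le r_0$ are joined in $\overline\Omega$ by a path of length at most $C|x-y|$. Let $D(\Omega)$ be the set of $d\in\{2,\dots,n\}$ for which some tangent of $\Omega$ is a multiple cone of codimension $d$.

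\begin{corollary}\label{cones}
Assume that $\Omega$ has the cone property and that $\overline\Omega$ is locally quasiconvex. Then for all $1\le p_0<p<p_1\le\infty$,
\[
(H^k_{p_0}(\Omega),H^k_{p_1}(\Omega))_{\theta,p}=T^k_p(\Omega).
\]
This space equals $H^k_p(\Omega)$ if none of $p,2p,\dots,kp$ belongs to $D(\Omega)$. Otherwise it is a proper dense subspace of $H^k_p(\Omega)$.
\end{corollary}

\begin{proof}
We saw in Section 3 that rigidity fails if $jp\in D(\Omega)$ for some $j\le k$. Conversely, let $U=V\times U'$ be a tangent which is not $p$-rigid, with $V$ of codimension $d=d(U)$. Passing to the limit in the hypotheses, we find that $\overline U$ is quasiconvex, and that each point of $U$ is the vertex of an infinite cone of fixed aperture contained in $U$. So all components are wide.

Take a $p$-spline satisfying \eqref{deg} whose $P_i$ are not all equal. Let $Y_1$ be the union of the $\overline{U_i}$ with $P_i=P_1$, and $Y_2$ the union of the others. The set $Y_1\cap Y_2$ is nonempty and invariant under $V$. If $P_i-P_{i'}$ has degree $m\ge0$, then $\nabla^m(P_i-P_{i'})$ vanishes nowhere, so
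\[
\dim(\overline{U_i}\cap\overline{U_{i'}})\le n-(k-m)p\le n-d .
\]
Hence $d=jp$ for some $j\in\{1,\dots,k\}$, and $Y_1\cap Y_2$ is a finite union of translates of $V$. We may assume that $V$ is one of them.

Quasiconvexity gives $\dist(y_1,V)\le C|y_1-y_2|$ for $y_1\in Y_1$ and $y_2\in Y_2$ near $0$. So the closed cones $\lim_{r\to0}Y_i/r$, $i=1,2$, meet only along $V$. Each has nonempty interior, since $Y_i$ contains a solid cone with vertex $0$. By Lemma \ref{tang}, their union is the closure of the tangent cone of $U$ at $0$. This tangent of $\Omega$ is therefore a multiple cone of codimension $d$, and $jp\in D(\Omega)$.

This determines $G_k(\Omega)$, which omits only finitely many exponents. Choose $q_0\in(p_0,p)$ and $q_1\in(p,p_1)$ in $G_k(\Omega)$. By Theorem \ref{main} and reiteration, the interpolation space is $(T^k_{q_0},T^k_{q_1})_{\theta',p}$, where $1/p=(1-\theta')/q_0+\theta'/q_1$. The common extension operator of Theorem \ref{shv} identifies it with $T^k_p$.
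\end{proof}

\section{Some remarks and examples}

\begin{remark} (cones and polyhedra)
For the double cone, $D(\Omega)=\{n\}$. The exceptional exponents are those among $n,n/2,\dots,n/k$ which exceed $1$. For $k=1$, $T^1_n$ is the space $\widehat H^1_n$ of \cite{AB}. If $\Omega$ is the interior of a finite simplicial complex of pure dimension $n$, its tangents are the translates of its tangent cones. Then $D(\Omega)$ consists of the codimensions, at least $2$, of the faces with disconnected link.
\end{remark}

\begin{remark} (a single bad exponent for extension)
Let
\[
\Omega=\{(t,x,y)\in\RR^3\,;\ |x|<|y|+t^2,\ |y|<1,\ |t|<1\}.
\]
This domain is Lipschitz away from $0$. Near $0$ it is the union of the two Lipschitz epigraphs $\pm y>|x|-t^2$, and each point is within distance $2|y|$ of the intersection of their closures. So Corollary \ref{cones} applies. The tangent cone at $0$ is $\RR\times\{|x|<|y|\}$, and no tangent cone is a multiple cone of codimension $3$. By Lemma \ref{tang}, $D(\Omega)=\{2\}$. There are no two-sided points. Hence, for every $k$ and $1<p<\infty$, $\Omega$ is a $W^k_p$ extension domain if and only if $p\ne2$. In particular $(W^k_{p_0}(\Omega),W^k_{p_1}(\Omega))_{\theta,2}\ne W^k_2(\Omega)$ for $1<p_0<2<p_1<\infty$.
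\end{remark}

\begin{remark} (rigidity is more than connectedness)
Let $Q=[-1,1]^2$, and let $\Delta\subset Q$ be an open triangle whose closure meets $\partial Q$ exactly at $e\in\{1,2,3\}$ of its vertices. Let $K=Q\setminus\Delta$, and let $\Omega$ be the complement in $\RR^3$ of
\[
\{(t,\,t^2z/(1+t^2))\,;\ t\in\RR,\ z\in K\}.
\]
This set is regular. Its disconnected tangents are affine images of $\RR\times(\RR^2\setminus K)$ and of the multiple cones of codimension $2$ at the contact points. They are all $p$-rigid for $p>2$, and the latter are not $2$-rigid. For $p<2$ and $k\le2$, a spline vanishing on the wide component may be any constant on $\RR\times\Delta$ if $k=1$, and any affine function vanishing on the contact lines if $k=2$. Therefore
\[
G_1(\Omega)=(2,\infty),\qquad
G_2(\Omega)=\begin{cases}(2,\infty)&\text{if } e\le2,\\ (1,2)\cup(2,\infty)&\text{if } e=3.\end{cases}
\]
\end{remark}

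\begin{remark} (irregular sets)
On the bounded semialgebraic domain
\[
\Omega=\{0<t<1,\ |x|<2t^3,\ |y|<t^3\}\setminus\{|x|\le t^3,\ |y|\ge t^4\},
\]
the identity \eqref{int} with $k=1$ fails for every triple $p_0<p<p_1$. To see this, let $\tau$ be small, $\ell=\tau^3$ and $L=\ell\tau^{-1/p}$. Take $\psi\in C_0^\infty(0,1)$ with $\int\psi=0$ and $\int\psi^2=1$, and put $\psi_\tau(t)=\psi((t-\tau)/L)$. Let $\Lambda w$ be the mean of $\psi_\tau(t)(w(t,x,y)-w(t,-x,y))$ over $(\tau,\tau+L)\times(3\ell/2,2\ell)\times(-\ell,\ell)$. Integrating by parts in $t$, or integrating $\nabla w$ along paths through the corridor $|y|<\tau\ell$, we find for $1\le q\le\infty$
\[
|\Lambda w|\le C(L\ell^2)^{-1/q}\min(L,\ell\tau^{-1/q})\,\|\nabla w\|_{L^q(\Omega)}.
\]
Let $\zeta$ be smooth, with $\zeta(s)=\operatorname{sign}s$ for $|s|\ge1/2$. Then $u=\psi_\tau(t)\zeta(x/\ell)$ satisfies $\Lambda u=2$ and $\|u\|_{H^1_p(\Omega)}\le C(L\ell^2)^{1/p}/L$. Use the first term of the minimum at $p_0$ and the second at $p_1$. The identity \eqref{int} would give $2\le C\tau^{\theta(1/p-1/p_1)}$, which is false for small $\tau$.
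\end{remark}

\end{document}
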